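\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Shock-free Solutions of the Compressible Euler Equations
with Non-monotone Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Young proved that a global shock-free solution with monotone
entropy, and with data constant outside an interval, either stops
interacting in finite time or contains an asymptotic vacuum. We treat
general entropy profiles and data of any size. For every profile, the
far-field states alone decide whether a global solution approaches
vacuum. For a class of profiles containing all piecewise monotone
ones, every solution which avoids the vacuum stops interacting if and
only if a linear eigenvalue problem has no positive solution.
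\end{abstract}

\section{Introduction}

In Lagrangian coordinates, the one-dimensional flow of a polytropic
gas is governed by the conservation laws
\begin{equation}\label{lag}
 \tau_t-u_x=0,\qquad u_t+p_x=0,\qquad (\tfrac12u^2+e)_t+(u\,p)_x=0,
\end{equation}
with $p=K\exp(S/c_v)\,\tau^{-\gamma}$, $e=p\,\tau/(\gamma-1)$ and
$\gamma>1$. The unknowns are the specific volume $\tau=1/\rho$, the
velocity $u$ and the entropy $S$, and the sound speed is
$c=\sqrt{-p_\tau}$. In the absence of shocks, $S=S(x)$ is a fixed
profile.

Small localized disturbances lead to gradient blowup, by the work of
Lax, John and Liu~\cite{Lax,John,Liu}. For large data with varying
entropy, blowup is known when the initial compression exceeds a
threshold~\cite{C1,CYZ,CPZ,CCZ}. Weaker compression can be cancelled
by interaction with the entropy field~\cite{CY,CCZ}, and there are even
shock-free periodic solutions~\cite{TY2}. For smooth entropy the
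density is bounded below by $C/(1+t)$, and this order is optimal in
general~\cite{C2}. Here we ask how the solutions which never form
shocks behave for large times.

We work in the setting of Chen and Young~\cite{CY}. The profile $S$ is
$C^2$ off a finite set, at whose points $S$ and $S_x$ have one-sided
limits. These points divide the half-plane $t\ge0$ into strips. A
{\bf\emph{global shock-free solution}} has $u$ and $p>0$ continuous on
the half-plane, $C^1$ on each closed strip and $C^2$ in its interior.
\emph{Throughout the paper, the data are constant near $x=\pm\infty$.}
We mark the far-field values by subscripts $\pm$, and fix an interval
$I=[x_0,x_1]$ whose interior contains the support of the variation of
the data.

Following~\cite{CY}, we call a solution {\bf\emph{eventually
noninteracting}} if $(u,p)$ is constant on $I\times[T,\infty)$ for some
$T$, so that only outgoing simple waves and a stationary wave remain.
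An {\bf\emph{asymptotic vacuum}} is a sound characteristic along which
$x$ stays bounded as $t\to\infty$. The {\bf\emph{Vacuum Condition}} is
\begin{equation}\label{VC}
 u_+-u_-\ \ge\ \tfrac2{\gamma-1}\,(c_-\tau_-+c_+\tau_+).
\end{equation}

The main theorem of~\cite{CY} states that if $S$ is monotone, then a
global shock-free solution is eventually noninteracting or contains an
asymptotic vacuum. It is shown there that \eqref{VC} excludes the first
alternative. It is also shown that \eqref{VC} decides between the two
for a single contact, and for monotone step profiles with
noncompressive data. An example with two opposite contacts shows that
some hypothesis on $S$ is needed. We know of no later extension of
this classification.

Our first result holds for all profiles. We call $S$ a
{\bf\emph{valley}} if it is non-increasing to the left of some point
and non-decreasing to the right of it. Monotone profiles are valleys.

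\begin{thm}\label{T1}
Consider a global shock-free solution with any entropy profile.
\begin{enumerate}[(a)]
\item If \eqref{VC} fails, then the density has a positive lower bound
on the half-plane, so there is no asymptotic vacuum. Moreover $(u,p)$
converges exponentially, uniformly on $I$, to a constant $(u_*,p_*)$
determined by the far-field states.
\item If \eqref{VC} holds, then $\inf_x\rho(x,t)\to0$ as $t\to\infty$.
If in addition the inequality is strict, or $S$ is a valley, then the
solution contains an asymptotic vacuum.
\end{enumerate}
\end{thm}

It remains to decide whether the interaction ends in case (a). Let
$a(x)$ be a positive multiple of $\exp(S(x)/2\gamma c_v)$. We call the
profile {\bf\emph{trapping}} if for some $\lambda>0$ there is a
\emph{positive} $C^1$ solution on $I$ of
\begin{equation}\label{trap}
 \phi''=\lambda^2a^2\phi,\qquad
 \phi'(x_0)=-\lambda a_-\phi(x_0),\qquad
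 \phi'(x_1)=\lambda a_+\phi(x_1).
\end{equation}
This depends neither on the multiple nor on the choice of $I$. In the
language of scattering theory, $\phi$ is a positive antibound state.

We say that $S$ \emph{dips} on the left if $S\le S_-$ and
$S\not\equiv S_-$ on some half-line $(-\infty,y)$, and that it
\emph{rises} on the left if the same holds with $S\ge S_-$. The
definitions on the right are symmetric. The profile is
{\bf\emph{tame}} if it is constant, or dips on at least one side, or
rises on both sides. Thus $S$ can fail to be tame only if $S-S_\pm$
changes sign infinitely often at an end of the region where $S$
varies. In particular, piecewise monotone profiles are tame. Our main
result is the following.

\begin{thm}\label{T2}
\begin{enumerate}[(a)]
\item If the profile is not trapping, then every global shock-free
solution for which \eqref{VC} fails converges to $(u_*,p_*)$ on $I$
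faster than any exponential. If the profile is also tame, every such
solution is eventually noninteracting.
\item If the profile is trapping, with exponent $\lambda$, then there
is a global shock-free solution for which \eqref{VC} fails and
$e^{\lambda t}(p-p_*)$ has a positive limit on $I$. This solution is
not eventually noninteracting.
\end{enumerate}
\end{thm}

For a tame profile, therefore, the alternative ``eventually
noninteracting or approaching vacuum'' holds for all global shock-free
solutions if and only if the profile is not trapping. There is a simple
sufficient condition, in which tameness need not be assumed.

\begin{thm}\label{T3}
Suppose that $S\le\max(S_-,S_+)$ everywhere. Then a global shock-free
solution is eventually noninteracting if and only if \eqref{VC} fails.
Conversely, a profile with $\sup S>\max(S_-,S_+)$ becomes trapping
after a smooth increasing change of the variable $x$.
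\end{thm}

Every valley satisfies this hypothesis. So Theorems~\ref{T1}
and~\ref{T3} contain the theorem of Chen and Young, and show that
\eqref{VC} always decides between its alternatives. Another consequence
of the proofs is that no nontrivial compactly supported perturbation of
$(u,p)$ in a stationary solution stays shock-free, whatever its size
and whatever the profile (Corollary~\ref{blow}).

When \eqref{VC} is an equality, Theorem~\ref{T1} gives an asymptotic
vacuum only for valleys. This conclusion does not extend to all
non-trapping profiles.

\begin{thm}\label{T4}
There are a non-trapping step profile and a global shock-free solution,
with equality in \eqref{VC}, which is not eventually noninteracting and
contains no asymptotic vacuum.
\end{thm}

Two questions are left open. We do not know whether tameness is needed
in Theorem~\ref{T2}(a), and we do not characterize the profiles for
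which equality in \eqref{VC} forces an asymptotic vacuum.

As in~\cite{CY,TY1,TY2}, we use $x$ as the evolution variable. The
waves leaving $I$ must be rarefactions, so the boundary traces cannot
oscillate. The passage from this fact to a real eigenvalue is modelled
on the oscillation theory of delay equations~\cite{GL}. Solutions which
decay faster than any exponential are not detected by that argument,
and for them we need a separate analysis of the rarefactive and
compressive ($R/C$) character of the waves.

\section{Equations and Spatial Evolution}

Set $d=\frac{\gamma+1}{\gamma-1}$. We define $h>0$, and fix the
multiple in $a$, by
\[
 p=\frac{h^{d+1}}{d+1},\qquad \tau=\frac{a^2h^{1-d}}{d-1}.
\]
Then $ah=\frac2{\gamma-1}c\,\tau$, and shock-free solutions of
\eqref{lag} are the continuous solutions of
\begin{equation}\label{uh}
 h_x+h^{-d}u_t=0,\qquad u_x+a^2h^{-d}h_t=0.
\end{equation}
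Forward and backward characteristics are the graphs with
$dt/dx=\pm\sigma$, where $\sigma=1/c=a\,h^{-d}$.

For any constants $(\bar u,\bar h)$, we use the weighted Riemann
variables (compare~\cite{CYZ})
\begin{equation}\label{PQ}
 P=a^{1/2}(h-\bar h)+a^{-1/2}(u-\bar u),\qquad
 Q=a^{1/2}(h-\bar h)-a^{-1/2}(u-\bar u).
\end{equation}
With the bounded function $b=a'/2a$, system \eqref{uh} becomes
\begin{equation}\label{PQeq}
 P_x+\sigma P_t=b\,Q,\qquad Q_x-\sigma Q_t=b\,P.
\end{equation}
At a jump of $a$, continuity of $(u,h)$ relates the left and right
traces by
\begin{equation}\label{jump}
 \begin{pmatrix}P\\Q\end{pmatrix}_{\!r}=
 \begin{pmatrix}\cosh\theta&\sinh\theta\\
 \sinh\theta&\cosh\theta\end{pmatrix}
 \begin{pmatrix}P\\Q\end{pmatrix}_{\!l},\qquad
 \theta=\tfrac12\log\frac{a_r}{a_l}.
\end{equation}

Unless otherwise stated, $(\bar u,\bar h)$ is the state
\[
 h_*=\frac{a_-h_-+a_+h_+-(u_+-u_-)}{a_-+a_+},\qquad
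 u_*=u_-+a_-(h_--h_*),
\]
for which $P_-=0$ and $Q_+=0$. Condition \eqref{VC} says exactly that
$h_*\le0$. By Galilean invariance we take $u_*=0$. When $h_*>0$, the
scaling $(u,h)\mapsto k\,(u,h)(x,k^dt)$ lets us also take $h_*=1$, and
$p_*$ denotes the corresponding pressure. The reflection
$(x,u)\mapsto(-x,-u)$ exchanges $P$ and $Q$, so each statement below
has a mirror image. We write $v^\pm=\max(\pm v,0)$.

A compact region $D=\{x_0\le x\le y,\ t_1(x)\le t\le t_2(x)\}$ is
\emph{determined from the left} if both characteristics through any of
its points can be traced to $x=x_0$ within $D$.

\begin{lemma}\label{side}
Let $D$ be determined from the left, and let $V$ be the total variation
of $\frac12\log a$. Then $\max(|P|,|Q|)$ is bounded on $D$ by $e^V$
times its maximum on the left edge. If $a$ is non-increasing and
$P\le0\le Q$ on the left edge, then $P\le0\le Q$ on $D$.
\end{lemma}

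\begin{proof}
Let $m(x)$ be the maximum of $\max(|P|,|Q|)$ on the section of $D$ at
$x$. Integrating \eqref{PQeq} along characteristics gives
$m(x)\le m(x')+\int_{x'}^x|b|\,m$ between jumps, and a jump multiplies
$m$ by at most $e^{|\theta|}$. Gronwall's inequality gives the first
claim. If $b\le0$ and every $\theta\le0$, the same argument applies to
$\max(P^+,Q^-)$, which vanishes on the left edge.
\end{proof}

\section{Shock-free Solutions with Arbitrary Entropy}

We fix a global shock-free solution, and denote its boundary traces by
\[
 f(t)=h(x_0,t),\qquad g(t)=h(x_1,t).
\]

\begin{lemma}\label{out}
We have $P=0$ for $x\le x_0$ and $Q=0$ for $x\ge x_1$. The functions
$f$ and $g$ are non-increasing, and both tend to $\max(h_*,0)$. Every
value of $h$ outside $I$ is a value of $f$ or $g$.
\end{lemma}

\begin{proof}
In $x\ge x_1$ we have $b=0$. A backward characteristic traced back in
time from this region reaches the region $x\ge x_1+c_+t$, where the
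solution is the constant far-field state. Hence $Q=0$. Then $h$ is
constant on forward characteristics, which are therefore straight. The
one leaving $(x_1,t)$ has speed $g(t)^d/a_+$, and since these lines do
not meet, $g$ is non-increasing. The left side is symmetric. In
particular,
\begin{equation}\label{bc}
 u(x_0,t)=-a_-(f-h_*),\qquad u(x_1,t)=a_+(g-h_*).
\end{equation}

Now integrate \eqref{lag} over $I$. The energy flux at the ends is
bounded, so $\int_Iu^2\,dx=O(t)$ and $\int_Iu\,dx=O(\sqrt t)$. The
derivative $p(x_0,t)-p(x_1,t)$ of the last integral has a limit, which
must then be zero. So $f$ and $g$ have a common limit $h_\infty\ge0$.
Next,
\begin{equation}\label{vol}
 \frac d{dt}\int_I\tau\,dx=a_-(f-h_*)+a_+(g-h_*),
\end{equation}
and positivity of $\tau$ gives $h_\infty\ge h_*$. Finally,
\[
 \frac d{dt}\int_I(\tfrac12u^2+e)\,dx\ \longrightarrow\
 -\frac{h_\infty^{d+1}}{d+1}\,(a_-+a_+)(h_\infty-h_*).
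\]
This limit cannot be negative, so $h_\infty=0$ or $h_\infty=h_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(a) Here $h_*=1$. Let $\Lambda=2^d\sup a$ and $t_0=\Lambda(x_1-x_0)$.
For $y\in I$ and large $t$, consider the triangle
\[
 \{(x,t'):\ x_0\le x\le y,\ |t'-t|\le\Lambda(y-x)\}.
\]
If $h\ge\frac12$ on its part $x\le y'$, then $\sigma\le\Lambda$ there,
so this part is determined from the left. Lemma~\ref{side} then gives
$|u|+|h-1|\le C(f(t-t_0)-1)\le\frac14$ on it. By continuity in $y'$,
this holds on the whole triangle. Thus for large $t$,
\begin{equation}\label{sup}
 \max_I\,(|u|+|h-1|)(\cdot,t)\le C\,(f(t-t_0)-1).
\end{equation}
Together with Lemma~\ref{out}, this bounds $h$ above and below on the
half-plane. Integrating \eqref{vol} over $(t,\infty)$ and using
\eqref{sup}, we get for every $t_1>0$
\[
 t_1\,(f(t+t_1)-1)\le\int_t^\infty(f-1)\,dt'\le C\,(f(t-t_0)-1).
\]
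The choice $t_1=2C$ shows that $f-1$ decays exponentially, and
\eqref{sup} completes the proof.

(b) Here $h_*\le0$, so $f,g\to0$, which is the first claim. Suppose
there is no asymptotic vacuum, so that every characteristic entering
$I$ crosses it in finite time. Fix $y\in I$. For large $t$, both
characteristics through $(y,t)$ then meet $x=x_0$, at times which tend
to infinity with $t$. They bound a triangle which is determined from
the left.

First take $y=x_1$ and $(\bar u,\bar h)=(a_-h_*,0)$. By \eqref{bc}, $P$
and $Q$ tend to zero at $x_0$, so Lemma~\ref{side} gives
$u(x_1,t)\to a_-h_*$. But $u(x_1,t)\to-a_+h_*$ by \eqref{bc}. Hence
$h_*=0$, and \eqref{VC} is not strict.

Now suppose also that $S$ is a valley, with turning point $y\in I$.
Since $P=0<Q$ at $x_0$, Lemma~\ref{side} gives $P(y-,t)\le0$ for large
$t$. As $h_*=0$ and $h>0$, this means $u(y,t)<0$. The mirror argument
gives $u(y,t)>0$, a contradiction.
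\end{proof}

\begin{cor}\label{blow}
If $u_-=u_+$ and $p_-=p_+$, then every global shock-free solution has
$u$ and $p$ identically constant.
\end{cor}

\begin{proof}
Here $h_\pm=h_*=1$, so $f\equiv g\equiv1$ by Lemma~\ref{out}. By
\eqref{sup}, $(u,p)=(0,p_*)$ on $I$ for large $t$. Since $u$ vanishes
at both ends of $I$, the integral $\int_I(\frac12u^2+e+p_*\tau)\,dx$ is
independent of $t$. At fixed entropy $e_\tau=-p$, so the integrand is
minimized only at $(u,p)=(0,p_*)$. Hence this state is taken at all
times.
\end{proof}

\section{Trapping Entropy Profiles}

We write \eqref{trap} as a first order system, and allow a complex
parameter $z$ and source terms:
\begin{equation}\label{bvp}
\begin{gathered}
 \phi'=z\,w+g_1,\qquad w'=z\,a^2\phi+g_2,\\
 (w+a_-\phi)(x_0)=k_0,\qquad (w-a_+\phi)(x_1)=k_1.
\end{gathered}
\end{equation}
Let $(\phi_z,w_z)$ solve the homogeneous differential equations with
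value $(1,-a_-)$ at $x_0$, and set
\[
 \Delta(z)=a_+\phi_z(x_1)-w_z(x_1).
\]
This function is entire, and $\Delta(0)=a_-+a_+>0$. By variation of
constants, \eqref{bvp} is uniquely solvable when $\Delta(z)\ne0$, and
the solution operator
\[
 \mathcal R(z):L^2(I)^2\times\mathbb C^2\to C(I)^2
\]
is meromorphic on $\mathbb C$. For $z=\lambda>0$, as long as
$\phi_\lambda>0$, the ratio $\psi=w_\lambda/\phi_\lambda$ satisfies
\begin{equation}\label{ric}
 \psi'=\lambda\,(a^2-\psi^2),\qquad \psi(x_0)=-a_-.
\end{equation}
The profile is trapping exactly when, for some $\lambda>0$, this
solution exists on $I$ and $\psi(x_1)=a_+$.

\begin{lemma}\label{prof}
\begin{enumerate}[(a)]
\item If $S\le\max(S_-,S_+)$, the profile is not trapping.
\item If $S$ rises on both sides, the profile is trapping.
\item If $\sup S>\max(S_-,S_+)$, the profile becomes trapping when a
suitable interval is stretched.
\end{enumerate}
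\end{lemma}

\begin{proof}
(a) By reflection we may assume $a\le a_-$. Comparison in \eqref{ric}
gives $\psi\le-a_-$ as long as $\psi$ exists.

For (b) and (c), it is enough to find $\lambda>0$ with
$\phi_\lambda>0$ on $I$ and $\Delta(\lambda)\le0$. Indeed, the polar
angle $\vartheta$ of $(\phi_\lambda,w_\lambda)$ satisfies
\[
 \vartheta'=\lambda\,(a^2\cos^2\vartheta-\sin^2\vartheta),\qquad
 \vartheta(x_0)=-\arctan a_-.
\]
We then have $\vartheta(x_1)\ge\arctan a_+$, whereas
$\vartheta(x_1)<0$ for $\lambda=0$. So $\vartheta(x_1)=\arctan a_+$ for
some positive value of the parameter. Since $\vartheta$ can cross
$\pm\pi/2$ only downwards, it stays in $(-\pi/2,\pi/2)$ for that value,
and the profile is trapping.

(b) A single jump cannot rise on both sides, so the region where $S$
varies has positive length. We may therefore take the half-lines
$(-\infty,y_-)$ and $(y_+,\infty)$ in the definition with $y_-\le y_+$.
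On $[x_0,y_-]$, comparison gives $\psi\ge-a_-$. On some subinterval we
have $a^2\ge a_-^2+\delta$ with $\delta>0$, and there
$\psi'\ge\lambda\delta$ while $\psi\le0$. So for large $\lambda$,
$\psi$ becomes positive before $y_-$, after which $\phi_\lambda$ and
$w_\lambda$ stay positive. Symmetrically, the solution
$(\tilde\phi,\tilde w)$ with value $(1,a_+)$ at $x_1$ has
$\tilde\phi>0>\tilde w$ for $x\le y_+$. The Wronskian
$\phi_\lambda\tilde w-w_\lambda\tilde\phi$ is the constant
$\Delta(\lambda)$, and it is negative at $y_-$.

(c) Choose an interval on which $a\ge A>\max(a_-,a_+)$, and let
$3\delta=A-\max(a_-,a_+)$. Fix $\lambda$ so small that any solution of
the equation in \eqref{ric} starting in $[-\sup a,\sup a]$ changes by
less than $\delta$ across each of the two remaining parts of $I$. Then
$\psi$ enters the chosen interval above $-A$. If the interval is
stretched enough, comparison with $\psi'=\lambda(A^2-\psi^2)$ shows
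that $\psi$ leaves it in $[A-\delta,\sup a]$. Hence $\psi(x_1)>a_+$.
\end{proof}

\section{$R/C$ Character for Large Times}

In this section \eqref{VC} fails, so $h_*=1$. By Theorem~\ref{T1},
$\sigma$ is bounded above and below, and $\sigma\to a$ uniformly on
$I$. Define
\[
 \alpha=-P_t,\qquad \beta=-Q_t,\qquad
 M(x,t)=\int_t^\infty(|\alpha|+|\beta|)(x,t')\,dt'.
\]
Up to positive factors, $\alpha$ and $\beta$ are the $R/C$ variables
of~\cite{C1,CY}: they are positive in forward and backward
rarefactions, respectively. They satisfy \eqref{jump} at jumps, and
elsewhere
\begin{equation}\label{ab}
 \alpha_x+(\sigma\alpha)_t=b\,\beta,\qquad
 \beta_x-(\sigma\beta)_t=b\,\alpha.
\end{equation}
By Lemma~\ref{out}, $\alpha=0\le\beta$ at $x_0$ and $\beta=0\le\alpha$
at $x_1$.

\begin{lemma}\label{L1}
Let $t=\Gamma(y)$, $x\le y\le x'$, be a forward characteristic in $I$.
Then
\begin{equation}\label{Mest}
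 M(x',\Gamma(x'))+\int_x^{x'}|\beta(y,\Gamma(y))|\,dy
 \le C\,M(x,\Gamma(x)).
\end{equation}
Between jumps, for $G=|\alpha|$ or $G=\alpha^-$, we also have
\begin{equation}\label{bal}
 \Big|\frac d{dy}\int_{\Gamma(y)}^\infty G\,dt\Big|
 \le|b|\int_{\Gamma(y)}^\infty|\beta|\,dt.
\end{equation}
The mirror statements hold on backward characteristics, traversed to
the left. For large $t$, $M(x,t)\le C(f(t-t_0)-1)$ on $I$.
\end{lemma}

\begin{proof}
By \eqref{ab}, $|G_x+(\sigma G)_t|\le|b\beta|$ almost everywhere, and
similarly for $|\beta|$. Let $m(y)$ be the integral of
$|\alpha|+|\beta|$ from $\Gamma$ up to a backward characteristic lying
above $\Gamma$. The boundary terms in $m'$ are $-2\sigma|\beta|$ on
$\Gamma$ and $-2\sigma|\alpha|$ on the upper curve, so
\[
 m'+2\sigma|\beta|(y,\Gamma(y))\le|b|\,m.
\]
A jump multiplies $m$ by at most $e^{|\theta|}$. We apply Gronwall's
inequality and send the upper curve to infinity to get \eqref{Mest}.
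Since $M(x_0,t)=Q(x_0,t)$, the last claim follows, and $M$ is finite
everywhere. For \eqref{bal}, integrate $G$ between two forward
characteristics, where there are no boundary terms, and send the upper
one to infinity.
\end{proof}

The next lemma says that if $M$ decays quickly, then compression makes
up only a small fraction of it. The reason is that a forward
compression must be cancelled before it reaches $x_1$, and the backward
waves which could cancel it are controlled by later values of $M$.

\begin{lemma}\label{pos}
Fix $\delta>0$. For each small $\varepsilon>0$ there are $\ell>0$ and
$T$ with the following property. If $x\in I$ and $a$ has no jump in
$(x,x+\delta)$, then
\[
 \int_t^\infty\alpha^-(x+,t')\,dt'
 \le C\varepsilon\,M(x+,t)+C\,M(x+,t+\ell)\qquad\text{for }t\ge T.
\]
The constant $C$ is independent of $\varepsilon$. The mirror statement
holds for $\beta^-$.
\end{lemma}

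\begin{proof}
Let $\Gamma$ be the forward characteristic from $(x,t)$, and set
\[
 M_0=M(x+,t),\qquad B(y)=\int_{\Gamma(y)}^\infty|\beta(y,t')|\,dt'.
\]
By \eqref{Mest}, $B(y)\le M(y,\Gamma(y))\le CM_0$. At a jump,
\eqref{jump} gives $\alpha_l^-\le\alpha_r^-+|\beta_l|$. Since
$\alpha^-=0$ at $x_1$, \eqref{bal} yields
\begin{equation}\label{nB}
 \int_t^\infty\alpha^-(x+,t')\,dt'
 \le C\int_x^{x_1}B(y)\,dy+\sum_{\text{jumps }y>x}B(y-).
\end{equation}

Call $y$ good if $y-\varepsilon>x$ and $[y-\varepsilon,y)$ contains no
jump. For small $\varepsilon$, every jump $y>x$ is good, and the points
which are not good have measure $O(\varepsilon)$. For good $y$, follow
the backward characteristic from $(y,\Gamma(y))$ to a point
$(y-\varepsilon,t'')$. It lies above $\Gamma$, so the mirror image of
\eqref{bal} gives
\[
 B(y-)\le M(y-\varepsilon,t'')+C\varepsilon M_0.
\]
With $\ell=\varepsilon\inf\sigma$, we have
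$t''\ge\Gamma(y-\varepsilon)+2\ell$. Because $\sigma\to a$ uniformly,
for $t\ge T(\varepsilon)$ the time gap between two forward
characteristics changes by less than $\ell$ across $I$. So the forward
characteristic through $(y-\varepsilon,t'')$ passes $x$ after time
$t+\ell$, and \eqref{Mest} gives
$M(y-\varepsilon,t'')\le CM(x+,t+\ell)$. Substituting in \eqref{nB}
proves the lemma.
\end{proof}

\begin{lemma}\label{grad}
If $a$ is continuous on $[x-\delta,x+\delta]\subset I$, then
$|\alpha|+|\beta|\le C_\delta$ at $(x,t)$ for all large $t$, uniformly
in $x$.
\end{lemma}

\begin{proof}
We use an integrating factor as in Lax~\cite{Lax}. We have
$\sigma_t=k(\alpha+\beta)$, where $k=d\,\sigma/(2h\sqrt a)$ is bounded
above and below. Along the forward characteristic through $(x,t)$,
parameterized by the space variable, \eqref{ab} reads
$\alpha'=-k\alpha(\alpha+\beta)+b\beta$. Set
\[
 H=\exp\int k\beta,\qquad Y=H\alpha-\int bH\beta,
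 \qquad\text{so that}\qquad Y'=-kH\alpha^2,
\]
where the integrals start at $x$. By Lemma~\ref{L1}, $\int|\beta|\le1$
for large $t$. So $H$, $1/H$ and $Y-H\alpha$ are bounded, and
$Y'\le-Y^2/C$ wherever $|Y|\ge C$. If $|Y(x)|$ exceeded a constant
depending on $\delta$, then $Y$ would blow up within distance $\delta$,
to the right if $Y(x)<0$ and to the left if $Y(x)>0$. This bounds
$\alpha$, and the bound for $\beta$ is symmetric.
\end{proof}

\section{Shock-free Solutions with Non-trapping Entropy}

We continue to assume that \eqref{VC} fails. We use Landau's
theorem~\cite[Ch.~II, \S5]{Widder}: if $v\ge0$ and the integral
$\hat v(z)=\int_0^\infty e^{zt}v(t)\,dt$ has a finite abscissa of
convergence $\lambda$, then $\hat v$ has no holomorphic extension to a
neighborhood of $z=\lambda$.

\begin{lemma}\label{landau}
If the profile is not trapping, then $f-1$ decays faster than any
exponential.
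\end{lemma}

\begin{proof}
Let $q=p-p_*$. The function $q(x_0,\cdot)$ is non-negative and
non-increasing. Let $\lambda$ be its abscissa of convergence, which is
positive by Theorem~\ref{T1}. By monotonicity and \eqref{sup},
$|u|+|q|=O(e^{-\lambda't})$ on $I$ for every $\lambda'<\lambda$. We
suppose that $\lambda<\infty$ and show that the profile is trapping.

Write
\[
 \tau=a^2\big(\tfrac1{d-1}-q+\nu_1\big),\qquad h-1=q+\nu_2,
 \qquad \nu_1,\nu_2=O(q^2).
\]
For $\operatorname{Re}z<\lambda$, the first two equations of
\eqref{lag} and the conditions \eqref{bc} show that $(\hat q,\hat u)$
solves \eqref{bvp}, with
\begin{gather*}
 g_1=u|_{t=0},\qquad g_2=a^2(q-\nu_1)|_{t=0}-z\,a^2\hat\nu_1,\\
 k_0=-a_-\hat\nu_2(x_0),\qquad k_1=a_+\hat\nu_2(x_1).
\end{gather*}
These sources are holomorphic for $\operatorname{Re}z<2\lambda$.
Applying $\mathcal R(z)$ extends $(\hat q,\hat u)$ meromorphically to
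that half-plane, with values in $C(I)^2$. By Landau's theorem it has a
pole at $\lambda$, say of order $n\ge1$. The limit
\[
 (\phi,w)=\lim_{z\uparrow\lambda}\,(\lambda-z)^n(\hat q,\hat u)
\]
is then a real nonzero solution of the homogeneous problem \eqref{bvp}
with $z=\lambda$.

Since $q\ge0$ at both ends of $I$, so is $\phi$. The maximum principle
for $\phi''=\lambda^2a^2\phi$ gives $\phi\ge0$ on $I$. At a zero of
$\phi$ we would also have $w=0$, by minimality in the interior and by
the boundary conditions at the ends. This would force
$(\phi,w)\equiv0$. So $\phi>0$, and the profile is trapping.
\end{proof}

\begin{lemma}\label{dip}
Suppose that $S$ dips on at least one side, and that $f-1$ decays
faster than any exponential. Then the solution is eventually
noninteracting.
\end{lemma}

\begin{proof}
By \eqref{sup} and Lemma~\ref{L1}, the functions $u$, $h-1$ and $M$
decay faster than any exponential, uniformly on $I$. So by reflection
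we may assume that the dip is on the left. Suppose the solution is not
eventually noninteracting. Then $M>0$ everywhere. Indeed, a zero of $M$
would give a zero of $M(x_0,\cdot)=Q(x_0,\cdot)$ by Lemma~\ref{L1}, and
\eqref{sup} would end the interaction.

Translate $x$ so that $(-\infty,0)$ is the largest open half-line on
which $a=a_-$. There $P$ and $Q$ are constant on their characteristics.
Hence $P=0$ and $\beta\ge0$ at $x=0-$ for large $t$.

\emph{Case 1: $a$ jumps at $0$.} Then $\theta<0$, and \eqref{jump}
shows that for large $t$,
\[
 \alpha^-=e^{-|\theta|}\,|\sinh\theta|\,(|\alpha|+|\beta|)
 \qquad\text{at }x=0+.
\]
Lemma~\ref{pos} with small $\varepsilon$ now gives
$M(0+,t)\le CM(0+,t+\ell)$ for all large $t$. As $M>0$, this is an
exponential lower bound, a contradiction.

\emph{Case 2: $a$ is continuous at $0$.} Choose $y>0$ such that $a$ is
continuous on a neighborhood of $[0,y]$ in $I$, $a\le a_-$ on $[0,y]$,
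and $a(y)<a_-$. We use the Riemann invariant of the far-field gas,
$s=u+a_-(h-1)$. It vanishes at $x=0$ for large $t$. By \eqref{uh} and
\eqref{PQ},
\begin{align}
 s_x+a_-h^{-d}s_t&=-\frac{a_-^2-a^2}{2\sqrt a}\,h^{-d}\,(\alpha+\beta),
 \label{s1}\\
 -s_t&=\frac{(a_-+a)\,\alpha+(a_--a)\,\beta}{2\sqrt a}.\label{s2}
\end{align}
We will show that these two identities give opposite signs to a
weighted average of $s(y,\cdot)$.

For $0\le x\le y$ and large $\xi$, define $\Theta(x,\xi)$ by
\[
 \Theta_x=a_-h^{-d}(x,\Theta),\qquad \Theta(0,\xi)=\xi.
\]
By Lemma~\ref{grad}, $h_t$ is bounded in this region, so
$C_0^{-1}\le\Theta_\xi\le C_0$. Given $\varepsilon$, take $\ell$ and a
large $T$ from Lemma~\ref{pos} and its mirror image. For $\lambda>0$
set
\begin{align*}
 W(x)&=\int_T^\infty e^{\lambda\xi}(|\alpha|+|\beta|)\,
       \Theta_\xi\,d\xi,\\
 W_C(x)&=\int_T^\infty e^{\lambda\xi}(\alpha^-+\beta^-)\,
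       \Theta_\xi\,d\xi.
\end{align*}
Here and below, integrands are evaluated at $(x,\Theta(x,\xi))$. Both
integrals are finite for every $\lambda$.

Let $m(\xi)=M(x,\Theta(x,\xi))$, and let $n(\xi)$ be the corresponding
tail integral of $\alpha^-+\beta^-$. With $\ell'=\ell/C_0$,
Lemma~\ref{pos} gives $n(\xi)\le C\varepsilon m(\xi)+Cm(\xi+\ell')$.
Integrating by parts,
\begin{align}
 W_C&=e^{\lambda T}n(T)+\lambda\int_T^\infty e^{\lambda\xi}n\,d\xi
 \notag\\
 &\le C\varepsilon W+C\int_{T+\ell'}^\infty
   e^{\lambda(\xi-\ell')}(-m')\,d\xi
 \le C\,(\varepsilon+e^{-\lambda\ell'})\,W.\label{WC}
\end{align}
If $k_1$ and $k_2$ take values in a fixed interval $[C_1^{-1},C_1]$,
then
\[
 k_1\alpha+k_2\beta\ge C_1^{-1}(|\alpha|+|\beta|)
   -2C_1(\alpha^-+\beta^-).
\]
So we can fix $\varepsilon$, and with it $T$, such that for all large
$\lambda$ and all $x\in[0,y]$,
\begin{equation}\label{wpos}
 \int_T^\infty e^{\lambda\xi}(k_1\alpha+k_2\beta)\,\Theta_\xi\,d\xi
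 \ge\frac{W(x)}{2C_1}.
\end{equation}

Now let $\Sigma=\int_T^\infty e^{\lambda\xi}s(y,\Theta(y,\xi))\,d\xi$.
We integrate \eqref{s1} from $0$ to $y$ along the curves $\Theta$, and
use $a\le a_-$ and \eqref{wpos} with $k_1=k_2=h^{-d}/\Theta_\xi$. This
gives $\Sigma\le0$. On the other hand, both coefficients in \eqref{s2}
are positive at $x=y$. Integration by parts and \eqref{wpos} give
\[
 \lambda\,\Sigma\ \ge\ \frac{W(y)}{2C_1}-Ce^{\lambda T}
 \ \ge\ \frac{e^{\lambda(T+1)}}{2C_1}\,M(y,\Theta(y,T+1))
 -Ce^{\lambda T}.
\]
Since $M>0$, the right side is positive for large $\lambda$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
The first claim follows from Lemma~\ref{landau} and \eqref{sup}. By
Lemma~\ref{prof}(b), a tame profile which is not trapping either dips
on one side or is constant. In the first case Lemma~\ref{dip} applies.
In the second case $P$ and $Q$ are constant on their characteristics,
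so both vanish on $I$ after a finite time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
A profile with $S\le\max(S_-,S_+)$ is constant or dips on the side with
the larger limit, so it is tame. It is not trapping, by
Lemma~\ref{prof}(a). If \eqref{VC} fails, Theorem~\ref{T2}(a) applies.
If \eqref{VC} holds, then $f$ is positive and tends to zero, so it is
not eventually constant. The converse is Lemma~\ref{prof}(c).
\end{proof}

\section{Examples of Shock-free Solutions}

We construct our examples over $I$, and extend them as follows.

\begin{lemma}\label{ext}
Let $(u,h)$ be a shock-free solution on $I\times[0,\infty)$ which is
$C^2$ near both ends, and which satisfies \eqref{bc} for some constant
$h_*$, with $f',g'<0$. Then it extends to a global shock-free solution
whose data are constant near $\pm\infty$ and have this value of $h_*$.
\end{lemma}

\begin{proof}
Extend $g$ to a non-increasing $C^2$ function on $\mathbb R$ which is
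constant for $t\le-1$. The lines
\begin{equation}\label{fan}
 t=\xi+a_+\,g(\xi)^{-d}\,(x-x_1)
\end{equation}
foliate $x\ge x_1$, because $\partial t/\partial\xi\ge1$. On them we
set $h=g(\xi)$ and $u=a_+(h-h_*)$. This is a $C^2$ simple wave, and at
$t=0$ it is constant for large $x$. It matches the given solution to
second order at $x_1$, since \eqref{uh} expresses $x$-derivatives in
terms of $t$-derivatives. The left side is symmetric.
\end{proof}

\subsection{Persistent Interaction for Trapping Profiles}

Take $(u_*,h_*)=(0,1)$ and $U=(P,Q)$. We call a pair \emph{admissible}
if it satisfies \eqref{jump}, its first component vanishes at $x_0$,
and its second component vanishes at $x_1$. Set
\[
 E=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 \eta(U)=\Big(1+\frac{P+Q}{2\sqrt a}\Big)^{-d}-1.
\]
We need an admissible solution of \eqref{PQeq}, that is, of
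\begin{equation}\label{nl}
 \mathcal LU+a\,\eta(U)\,EU_t=0,\qquad
 \mathcal L=\partial_x+aE\,\partial_t-bJ.
\end{equation}
For functions proportional to $e^{-zt}$, the change of variables
\eqref{PQ} turns the admissible problem for $\mathcal L$ into
\eqref{bvp} with $k_0=k_1=0$. We still denote its solution operator by
$\mathcal R(z)$.

We will correct an approximate solution by a term $e^{-\mu t}Z$. For
functions on $I\times\mathbb R$, write
$\|Z\|_k=\operatorname{ess\,sup}_x\|Z(x,\cdot)\|_{H^k(\mathbb R)}$, and
set
\[
 \partial=\partial_t-\mu,\qquad
 L_\omega Z=Z_x+a(1+\omega)E\,\partial Z-bJZ.
\]

\begin{lemma}\label{lin}
Let $\mu$ be large, and such that $\Delta$ has no zero on the line
$\operatorname{Re}z=\mu$. There are $\varepsilon_0>0$ and $C$ such
that, if $\|\omega\|_4\le\varepsilon_0$ and $\|F\|_4<\infty$, then
$L_\omega Z=F$ has an admissible solution with $\|Z\|_4\le C\|F\|_4$.
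Moreover, every admissible $Z$ with $\|Z\|_1<\infty$ satisfies
$\|Z\|_0\le C\|L_\omega Z\|_0$.
\end{lemma}

\begin{proof}
Let $\Pi_N$ be the orthogonal projection onto time frequencies in
$[-N,N]$, with $\Pi_\infty$ the identity, and set
\[
 \mathcal DZ=Z_x+aE\,\Pi_N[(1+\omega)\,\partial Z].
\]
We first prove, uniformly for large $N\le\infty$, that
\begin{equation}\label{apr}
 \|Z\|_0\le C\|F\|_0\qquad\text{if}\qquad \mathcal DZ-bJZ=F,
\end{equation}
for admissible $Z=\Pi_NZ$ with $\|Z\|_1<\infty$. We may assume that
$\mu\ge1$ and $|\omega|,|\omega_t|\le\frac12$.

\emph{Step 1: the equation without coupling.} Let $Y=\Pi_NY$ be
admissible with $\mathcal DY=G$. Write $|\cdot|$ for the norm of
$L^2(\mathbb R)$, and $\|G\|$ for the norm of $L^2(I\times\mathbb R)$.
Between jumps,
\[
 \frac12\frac d{dx}|Y_1|^2
 =a\int\big(\mu(1+\omega)+\tfrac12\omega_t\big)Y_1^2\,dt
  +\int G_1Y_1\,dt.
\]
The same holds for $Y_2$ with the sign of the first integral reversed.
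The coefficient in parentheses lies in $[\mu/4,2\mu]$.

Let $y_1<\dots<y_n$ be the jumps, and let $X$ be the largest norm of a
one-sided trace of $Y_1$ or $Y_2$ at a jump. The boundary conditions
and Gronwall's inequality give
\begin{align*}
 |Y_1(y_1-)|,\ |Y_2(y_n+)|&\le C_\mu\|G\|,\\
 |Y_1(y_j+)|,\ |Y_2(y_{j+1}-)|&\le\kappa X+C_\mu\|G\|\qquad(j<n),
\end{align*}
where $\kappa\to0$ as $\mu\to\infty$. So at each jump we control one
left trace and one right trace. These determine the other two, because
all entries of the matrix in \eqref{jump} are nonzero. Hence
$X\le C\kappa X+C_\mu\|G\|$, with $C$ independent of $\mu$. For large
$\mu$, which is now fixed, this bounds $X$, and therefore
\begin{equation}\label{dec}
 \|Y\|_0\le C\|G\|.
\end{equation}
If there are no jumps, \eqref{dec} follows directly from the boundary
conditions.

\emph{Step 2: high frequencies.} We remove the coupling by a change of
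unknown of order $-1$, in the manner of~\cite{Taylor}. Let $\chi(x)$ be
smooth and vanish near the jumps and the ends of $I$. Then
$Y=Z-\chi EJ\,\partial^{-1}Z$ is admissible. We have $EJE=-J$ and
\[
 \partial^{-1}Z_x=-aEZ-aE\,\Pi_N[\omega Z-\partial^{-1}(\omega_tZ)]
  +bJ\,\partial^{-1}Z+\partial^{-1}F.
\]
It follows that $\mathcal DY=(b-2a\chi)JZ+G'$, where
\[
 \|G'\|_0\le C_\chi\big(\|F\|_0+\|\partial^{-1}Z\|_0
   +\varepsilon_0\|Z\|_0\big).
\]
Choose $\chi$ so that $b-2a\chi$ is small in $L^2(I)$, and then take
$\varepsilon_0$ small. By \eqref{dec},
$\|Z\|_0\le C(\|F\|_0+\|\partial^{-1}Z\|_0)$. Since
$\|\partial^{-1}Z\|_0\le\|\Pi_{N_0}Z\|_0+\|Z\|_0/N_0$, we can fix $N_0$
such that
\[
 \|Z\|_0\le C\big(\|F\|_0+\|\Pi_{N_0}Z\|_0\big).
\]

\emph{Step 3: low frequencies.} For $N\ge N_0$ we have
\[
 L_0\Pi_{N_0}Z=\Pi_{N_0}\big(F-aE\,[\partial(\omega Z)-\omega_tZ]\big).
\]
The operator $\mathcal R(z)$ is uniformly bounded from $L^2(I)$ to
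$L^\infty(I)$ on the segment $\operatorname{Re}z=\mu$,
$|\operatorname{Im}z|\le N_0$. By Plancherel's theorem,
$\|\Pi_{N_0}Z\|_0\le C(\|F\|_0+\varepsilon_0\|Z\|_0)$. After reducing
$\varepsilon_0$ we obtain \eqref{apr}. The case $N=\infty$ is the last
claim of the lemma.

\emph{Step 4: existence.} For finite $N$, $\mathcal D-bJ$ is a bounded
operator from the admissible piecewise Lipschitz functions of $x$ with
values in $\Pi_NL^2$ to $L^\infty(I;\Pi_NL^2)$. For $\omega=0$ it is
invertible, by means of $\mathcal R(z)$. By \eqref{apr} and the method
of continuity, it is invertible for the given $\omega$.

Let $Z^N$ be the solution with source $\Pi_NF$, and apply \eqref{apr}
to $\partial_t^jZ^N$ for $j\le4$. The commutators satisfy
$\|[\partial_t^j,\omega]\partial Z^N\|_0\le C\varepsilon_0\|Z^N\|_4$.
So for small $\varepsilon_0$ we get $\|Z^N\|_4\le C\|F\|_4$, and the
equation bounds $Z^N_x$ in $\|\cdot\|_3$ between jumps. A weak limit as
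$N\to\infty$ is the required admissible solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Let $\lambda$ and $\phi>0$ satisfy \eqref{trap}, and let $U_1(x)$ be
the pair \eqref{PQ} corresponding to $(u,h-1)=(\phi'/\lambda,\phi)$.
Then $e^{-\lambda t}U_1$ is admissible and is annihilated by
$\mathcal L$. Since $\Delta$ has countably many zeros, we can fix
$\mu>\lambda$ as in Lemma~\ref{lin}. We also fix an integer
$n_0>\mu/\lambda$.

For real $\nu$, an integer $j\ge0$ and a bounded real source $G(x)$,
the function
\[
 (-1)^j\,j!\ \operatorname*{Res}_{z=\nu}\,
 \frac{e^{-zt}\,\mathcal R(z)G}{(z-\nu)^{j+1}}
\]
is a real admissible solution of $\mathcal LU=t^je^{-\nu t}G$. It is
$e^{-\nu t}$ times a polynomial in $t$. We may therefore expand $\eta$
in its Taylor series and solve \eqref{nl} order by order. This gives an
admissible
\[
 \bar U=e^{-\lambda t}U_1(x)+\sum_{n=2}^{n_0}e^{-n\lambda t}U_n(x,t),
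\]
with each $U_n$ polynomial in $t$, whose error $\mathcal E$ in
\eqref{nl} is $O(e^{-n_0\lambda t})$ as $t\to\infty$, together with its
$t$-derivatives. We replace $t$ by $t+T$ in $\bar U$ and $\mathcal E$,
with $T$ large.

Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le-1$ and $\zeta=1$ for
$t\ge0$. Given $Z$, put $U=\bar U+e^{-\mu t}Z$ and
\[
 \omega(Z)=\zeta\,\eta(U),\qquad
 F(Z)=-\zeta\,e^{\mu t}\big[\mathcal E
   +a\,(\eta(U)-\eta(\bar U))\,E\bar U_t\big].
\]
If $L_{\omega(Z)}Z=F(Z)$, then $U$ solves \eqref{nl} for $t\ge0$. On a
small fixed ball $\|Z\|_4\le\varepsilon_1$, and for large $T$, the
Sobolev product estimates give
\begin{gather*}
 \|\omega(Z)\|_4\le\varepsilon_0,\qquad
 \|\omega(Z)-\omega(Z')\|_0\le C\|Z-Z'\|_0,\\
 \|F(Z)\|_4\le Ce^{-\lambda T},\qquad
 \|F(Z)-F(Z')\|_0\le Ce^{-\lambda T}\|Z-Z'\|_0.
\end{gather*}
By Lemma~\ref{lin}, the map $\Phi(Z)=L_{\omega(Z)}^{-1}F(Z)$ satisfies
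$\|\Phi(Z)\|_4\le Ce^{-\lambda T}$, so it preserves the ball. Also
\[
 L_{\omega(Z)}(\Phi(Z)-\Phi(Z'))
 =F(Z)-F(Z')-a\,(\omega(Z)-\omega(Z'))\,E\,\partial\Phi(Z'),
\]
so $\|\Phi(Z)-\Phi(Z')\|_0\le Ce^{-\lambda T}\|Z-Z'\|_0$. The ball is
complete in $\|\cdot\|_0$, so $\Phi$ has a fixed point $Z$.

Between jumps, $Z$ is Lipschitz in $x$ with values in
$H^3(\mathbb R)\subset C^2(\mathbb R)$. Together with \eqref{uh}, this
shows that $(u,h)$ is $C^2$ on each closed strip in $I$. As
$\mu>\lambda$,
\[
 h-1=e^{-\lambda(t+T)}(\phi+o(1)),\qquad
 h_t=-\lambda\,e^{-\lambda(t+T)}(\phi+o(1)),
\]
uniformly on $I$ as $t\to\infty$. Since $\phi>0$, we have $h_t<0$ after
some time. We take that time as the initial time and apply
Lemma~\ref{ext} with $h_*=1$.
\end{proof}

\subsection{Three Contacts}

We end with a family of profiles for which the criterion can be
computed. Fix $0<A_1<1<A_2$. Let $a=A_1$ on $(0,\ell_1)$, let $a=A_2$
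on $(\ell_1,\ell_1+\ell_2)$, and let $a=1$ elsewhere.

In \eqref{ric}, $\psi$ decreases across the first layer from $-1$ to
some value $-k$. It can then increase to $1$ across the second layer
only if $k<A_2$. So the profile is trapping exactly when, for some
$k\in(1,A_2)$ and $\lambda>0$,
\[
 \lambda\,\ell_1=\int_1^k\frac{d\psi}{\psi^2-A_1^2},\qquad
 \lambda\,\ell_2=\int_{-k}^1\frac{d\psi}{A_2^2-\psi^2}.
\]
The ratio of the first integral to the second is positive and
continuous in $k$, and it tends to zero at both ends of $(1,A_2)$. Let
$r_*$ be its maximum. Then the profile is trapping if and only if
$\ell_1/\ell_2\le r_*$.

\begin{proof}[Proof of Theorem~\ref{T4}]
Take $\ell_1/\ell_2=r_*$, with the corresponding $\lambda$, $k$,
$\phi>0$ and $w=\phi'/\lambda$. On the first layer, $\phi$ is strictly
decreasing. On the second, $\phi^2(A_2^2-\psi^2)$ is constant and
$|\psi|\le k$, so $\phi\le\phi(\ell_1)$. Define a new material
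coordinate on $I$ by
\[
 X(x)=\lambda\,d\int_0^x\phi(y)^d\,dy.
\]
In this coordinate the ratio of the two widths exceeds $r_*$. So $a$,
regarded as a function of $X$, is not trapping. Direct substitution
shows that
\[
 (u,h)=(1+t)^{-1/d}\,(w,\phi)
\]
solves \eqref{uh} in the variables $(X,t)$. It satisfies \eqref{bc}
with $h_*=0$. Lemma~\ref{ext} extends it to a global shock-free
solution with equality in \eqref{VC}, which is not eventually
noninteracting.

It remains to exclude an asymptotic vacuum. Over $X(I)$ we have
$\sigma=O(1+t)$, so characteristics cross this interval in finite time.
Outgoing characteristics are straight lines of nonzero speed. Consider
an incoming characteristic in the fan \eqref{fan}, where
$t=\xi+\sigma(\xi)Y$ with $Y=X-X(x_1)$. Along it $dt/dY=-\sigma$, which
gives
\[
 \frac d{d\xi}\big(Y\sqrt{\sigma}\,\big)=-\frac1{2\sqrt\sigma}.
\]
Since $\sigma(\xi)=O(1+|\xi|)$, the right side is not integrable at
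infinity. So $Y$ reaches zero at a finite value of $\xi$, and hence in
finite time. The left side is symmetric.
\end{proof}

\end{document}
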